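\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\newcommand{\eps}{\varepsilon}
\newcommand{\HAM}{\mathsf{Ham}}
\newcommand{\MI}{\mathsf{MI}}
\newcommand{\dist}{\mathsf{dist}_G}
\newcommand{\Ot}{\tilde{O}}
\newcommand{\Exp}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Alt}{\mathrm{Alt}}
\newcommand{\src}{\mathtt{src}}
\newcommand{\tgt}{\mathtt{tgt}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{fact}[theorem]{Fact}

\title{$k$-Mismatch Sketches under Arbitrary Symmetries}
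\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let a group $G$ permute the positions of length-$n$ strings. The orbit distance of two strings is the least Hamming distance between one of them and an image of the other under $G$. The shift distance and the graph edit distance are special cases. We ask for which groups this distance, if it is at most $k$, can be recovered from short sketches computed separately from the two strings. For the group of rotations, Golan et al.\ (APPROX'20) used string periodicity to obtain exact sketches of size $\Ot(k)$ and $(1\pm\eps)$-approximate sketches of size $\Ot(\eps^{-2}\sqrt k)$.

We show that \emph{every} group of quasi-polynomial order has exact sketches of size $\Ot(k)$ and approximate sketches of size $\Ot(\min(\eps^{-1}\sqrt k,\eps^{-2}\sqrt d))$, where $d$ is the largest dimension of an irreducible component of the action. For abelian groups, the latter bound is $\Ot(\eps^{-2})$. In contrast, we exhibit a group of quasi-polynomial order that requires $\Omega(\eps^{-1}\sqrt k)$ bits.

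The restriction on the order cannot be dropped. Deciding whether two $v$-vertex graphs are within two edge edits, up to isomorphism, requires sketches of $\Omega(\sqrt v)$ bits. More generally, primitive groups other than the symmetric and alternating ones have $\Ot(k)$-size sketches if and only if their order is quasi-polynomial.
\end{abstract}

\section{Introduction}
Many objects are written down as strings only after an arbitrary choice. A circular sequence has no first letter, a periodic image has no origin, and a graph has no preferred order of vertices. Two nearly identical objects may therefore be represented by strings at a large Hamming distance, and a meaningful comparison has to minimize over the possible choices. This paper studies how that minimization affects our ability to compare objects through short summaries.

\subparagraph*{Sketching.}
A \emph{sketch} consists of an encoder and a decoder with access to public randomness. The encoder is applied separately to strings $S_1,S_2\in\Sigma^n$, and the decoder sees nothing but the two encodings. The \emph{size} of the sketch is the maximum number of bits in an encoding. For the Hamming distance $\HAM(S_1,S_2)$, the optimal size is $\tilde\Theta(k)$ if distances up to $k$ are to be computed exactly~\cite{HSZZ06,PL07}, and $\tilde\Theta(\eps^{-2})$ if a $(1\pm\eps)$-approximation suffices~\cite{AMS99,Woo04}.\footnote{A tilde hides factors polylogarithmic in $n$, and we assume $|\Sigma|=n^{O(1)}$. ``With high probability'' means with probability at least $1-n^{-c}$ for a constant $c$ of our choice. Logarithms are binary.}

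\subparagraph*{The orbit distance.}
Let $G\le\Sym(n)$ be a group of permutations of $[n]=\{1,\ldots,n\}$. It acts on strings by $(gS)[i]=S[g^{-1}(i)]$, and the \emph{orbit distance} is
\[\dist(S_1,S_2)=\min_{g\in G}\HAM(S_1,gS_2).\]
The group of rotations gives the \emph{shift distance}. Other examples are rotations combined with reversal, translations of a multidimensional torus, affine maps modulo $n$, and relabelings of the vertices of a graph. The last of these gives the \emph{graph edit distance}, which counts edge insertions and deletions.

The group is irrelevant for one-way communication. If Alice sends an $O(k\log n)$-bit hash of her orbit, then Bob can compare it with the orbits of all strings within distance $k$ of his own; see~\cite{MM18} for graphs. The decoder of a sketch holds neither string and cannot run this search. Canonical forms settle the case $k=0$, but one substitution may change a canonical form entirely.

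To our knowledge, earlier sketches for these examples concern rotations. Andoni, Indyk, and Krauthgamer~\cite{AIK08} obtained an $O(\log^2n)$-approximation from $\Ot(1)$ bits, and Crouch and McGregor~\cite{CM11} a $(1\pm\eps)$-approximation from $\Ot(\eps^{-2}\sqrt n)$ bits. Andoni et al.~\cite{AGMP13} gave exact sketches whose size depends on the number of divisors of $n$. Our starting point is the work of Golan, Kociumaka, Kopelowitz, Porat, and Uzna\'nski~\cite{GKKPU20}, who achieved size $\Ot(k)$ in the exact setting and $\Ot(\min(\eps^{-2}\sqrt k,\eps^{-1.5}\sqrt n))$ in the approximate one. Their construction analyzes the periodic regions of a string, so it is tied to positions arranged along a cycle.

\subparagraph*{Our results.}
We show that what makes the shift distance sketchable is the small order of the group of rotations. As in~\cite{GKKPU20}, our decoders report a value for each group element. The orbit distance is obtained by taking the minimum.

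\begin{problem}\label{prob:exact}
In an \emph{exact $(G,k)$-sketch}, the decoder outputs a value for each $g\in G$. For all $S_1,S_2\in\Sigma^n$, with high probability, the following holds for all $g$ at once: the value equals $\HAM(S_1,gS_2)$ if this distance is at most $k$, and it exceeds $k$ otherwise.
\end{problem}

\begin{problem}\label{prob:approx}
An \emph{$\eps$-approximate $(G,k)$-sketch} is defined in the same way, except that the value must lie in $(1\pm\eps)\HAM(S_1,gS_2)$ if this distance is at most $k$, and exceed $(1-\eps)k$ otherwise.
\end{problem}

Throughout, $k\ge1$, $0<\eps<1$, and $L=\lceil\log|G|\rceil+1$. A family of groups is \emph{small} if $L=\log^{O(1)}n$. We write $d$ for the largest dimension of an irreducible (that is, minimal non-zero) $G$-invariant subspace of $\R^n$.

\begin{theorem}\label{thm:exact}
Every group $G\le\Sym(n)$ has an exact $(G,k)$-sketch of size $\Ot(kL^2)$.
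\end{theorem}

\begin{theorem}\label{thm:approx}
Every group $G\le\Sym(n)$ has an $\eps$-approximate $(G,k)$-sketch of size $\Ot\big(L^8\cdot\min(\eps^{-1}\sqrt k,\ \eps^{-2}\sqrt d)\big)$.
\end{theorem}

For small groups, the factors of $L$ disappear into the $\Ot$ notation, and Theorem~\ref{thm:exact} matches the lower bound for the Hamming distance alone. Basic representation theory~\cite{Ser77} gives $d\le 2[G:H]$ for every abelian subgroup $H$, as well as $d\le2\sqrt{|G|}$. Hence Theorem~\ref{thm:approx} yields size $\Ot(\eps^{-2})$ for translations of tori of any dimension and for rotations with or without reversal. It yields size $\Ot(\eps^{-2}n^{1/4})$ for every group of order $O(n)$.

One might hope that polylogarithmic size is attainable for all small groups. We prove that it is not: in this generality, the bound $\eps^{-1}\sqrt k$ is optimal in both parameters. Our lower bounds apply even if the decoder only has to report the orbit distance, with success probability $2/3$.

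\begin{theorem}\label{thm:sqrt}
There is a constant $c$ with the following property. For all sufficiently large $k\le n$, there is a group $G\le\Sym(n)$ of order $k^{O(\log k)}$ such that, for $c\log k/\sqrt k\le\eps\le\frac1{32}$, every sketch that $(1\pm\eps)$-approximates orbit distances up to $k$ between binary strings has size $\Omega(\eps^{-1}\sqrt k)$.
\end{theorem}

This group has $d\le k$, so the exponent of $d$ in Theorem~\ref{thm:approx} is optimal too. The remaining two theorems show that a polynomial dependence on $L$ is necessary already for $k=2$.

\begin{theorem}\label{thm:graphs}
Every sketch that distinguishes pairs of simple $v$-vertex graphs at edit distance at most $2$ from pairs at edit distance at least $4$ has size $\Omega(\sqrt v)$.
\end{theorem}

Recall that a transitive group is \emph{primitive} if it preserves no non-trivial partition of $[n]$.

\begin{theorem}\label{thm:primitive}
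There is a constant $c$ with the following property. Let $G\le\Sym(n)$ be a primitive group other than $\Sym(n)$ and $\Alt(n)$, with $L\ge c\log^2n$. Over an alphabet of size $2n$, every sketch that distinguishes orbit distance at most $2$ from orbit distance at least $4$ has size $\Omega(\sqrt{L/\log n})$.
\end{theorem}

Together with Theorem~\ref{thm:exact}, this gives a dichotomy. \emph{A family of primitive groups, none of them symmetric or alternating in the natural action, has exact sketches of size $\Ot(k)$ for all $k$ if and only if it is small.}

We do not determine the exact exponent of $L$. We also leave open whether every small group with large $d$ is hard for approximation.

\subparagraph*{Encoding efficiency.}
For general groups, we only bound the size of the sketches. For rotations, Golan et al.~\cite{GKKPU20} left efficient encoding open. We show that an exact sketch of size $\Ot(k)$ for this group can be computed in $\Ot(n)$ time.

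\subparagraph*{Related work.}
Khot and Naor~\cite{KN06} proved that quotients of the Hamming cube, including the shift distance, embed poorly into $\ell_1$. For the edit distance, which motivated much of the work on shifts, Kouck\'y and Saks~\cite{KS24} gave exact sketches of size $k\cdot n^{o(1)}$. Recent papers consider rotation-invariant sketches of signals~\cite{SP26} and small-space approximation of Hamming distances in a stream~\cite{Uzn26}. Our subject is the dependence on the group, and we claim no priority for the purely cyclic case of Theorem~\ref{thm:approx}.

Our upper bounds use several known ideas: sampling of positions~\cite{IM98}, min-wise hashing~\cite{Bro97}, the view of an orbit as a multiset~\cite{AIK08}, and the cube argument of Babai and Szemer\'edi~\cite{BS84}. The principle that logarithmically many alignments determine all the others appears in the encodings of approximate occurrences by Clifford, Kociumaka, and Porat~\cite{CKP19} and by Kociumaka, Nogler, and Wellnitz~\cite{KNW24}. The $\sqrt d$ bound combines a form of precision sampling~\cite{AKO11} with random projections, in the spirit of Raz's square-root protocol~\cite{Raz99}.

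The closest predecessor of Theorem~\ref{thm:sqrt} is due to Gavinsky~\cite{Gav19}. He proved an $\tilde\Omega(\sqrt n)$ bound for approximate equality up to a shift and a mask from a small-bias set. We borrow the shape of his hard distribution and the idea of measuring what a message reveals about individual coordinates. His transformations do not form a group, and they generate one of exponential order. Masks that do form a small group satisfy many parity constraints, and our proof has to show that the encoder cannot exploit them. Theorems~\ref{thm:graphs} and~\ref{thm:primitive} use the gadgets of Cai, F\"urer, and Immerman~\cite{CFI92} and the counting argument known from addressing functions~\cite{BGKL03}.

\section{Algorithmic Overview and Organization}
The sketches of~\cite{GKKPU20} select $\Ot(k)$ rotations of each string so that two similar strings have many correctly aligned pairs. This is impossible for nearly periodic strings, which are treated separately. We select a single image of each string, its \emph{anchor}, and we allow the two anchors to be misaligned. We only require that the anchors $X$ and $Y$ of strings at orbit distance at most $k$ are at Hamming distance $O(kL)$.

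\subparagraph*{Exact sketches.}
An ordinary Hamming sketch reveals the mismatches between $X$ and $Y$. If $tX$ is close to $Y$, then $tX$ is also close to $X$, so the residual misalignment $t$ is a \emph{near-symmetry} of $X$. A string may have many near-symmetries, but they generate a subgroup of $G$, and a subgroup needs fewer than $L$ generators. The encoder stores the mismatches between $X$ and its image under each generator. The decoder composes these lists to obtain the mismatches for any element of the subgroup.

\subparagraph*{Approximate sketches.}
We choose the generators so that every near-symmetry is a product of $O(L)$ of them. With strings represented by vectors, $tX-Y$ then telescopes into $O(L)$ terms of squared norm $O(kL)$. It therefore suffices to estimate inner products of short vectors, up to an additive error, after one vector has been moved by a group element unknown to the encoder. We do this by sampling either positions or irreducible subspaces.

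\subparagraph*{Hard instances.}
For Theorem~\ref{thm:sqrt}, we increase the correlation between the two inputs continuously. The rate at which the joint distribution of the encodings changes is controlled by two positive semidefinite matrices, whose traces are bounded by the sketch size. We dominate these matrices by smoothed versions of themselves. The smoothing suppresses their Fourier coefficients of high degree, a random mask cancels those of low positive degree, and a random shift handles what remains.

For large groups, we hide a binary matrix in the costs of the near-symmetries of a graph. One input marks a row, the other marks a column, and their distance reveals the entry where the two meet.

\subparagraph*{Organization.}
Section~\ref{sec:sketches} presents the sketches, relying on two tools built in Section~\ref{sec:tools}. Sections~\ref{sec:small} and~\ref{sec:large} analyze the hard instances. The main theorems are derived in Section~\ref{sec:main}, and Section~\ref{sec:efficient} gives the fast encoder for rotations.

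\section{Preliminaries}\label{sec:prelim}
\subparagraph*{Hamming distance.}
The \emph{mismatch information} of $S,S'\in\Sigma^n$ is the set $\MI(S,S')$ of triples $(i,S[i],S'[i])$ with $S[i]\ne S'[i]$. The following fact is checked position by position; its second part is also used in~\cite{GKKPU20}.

\begin{fact}\label{fct:compose}
The set $\MI(gS,gS')$ is determined by $g$ and $\MI(S,S')$. The set $\MI(S,S'')$ is determined by $\MI(S,S')$ and $\MI(S',S'')$.
\end{fact}

\begin{fact}[\cite{PL07,CKP19}]\label{fct:ham}
For every $r\ge1$, there is a sketch of size $\Ot(r)$, computable in $\Ot(n)$ time, whose decoder with high probability returns $\MI(S,S')$ if $\HAM(S,S')\le r$, and $\infty$ otherwise.
\end{fact}

\begin{fact}\label{fct:ams}
For $r\ge1$ and $0<\delta\le\frac13$, there is a sketch of size $\Ot(\min(\delta^{-2},r))$ that behaves as follows with high probability. If the decoder returns $\infty$, then $\HAM(S,S')>r$. Otherwise, $\HAM(S,S')\le2r$ and the returned value is within $2\delta r$ of $\HAM(S,S')$.
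\end{fact}
\begin{proof}
If $r\le\delta^{-2}$, use Fact~\ref{fct:ham}. Otherwise, compute a $(1\pm\delta)$-approximation from $\Ot(\delta^{-2})$ bits~\cite{AMS99}, and replace it with $\infty$ if it exceeds $(1+\delta)r$.
\end{proof}

\subparagraph*{Vectors.}
For $S\in\Sigma^n$, define $\mu(S)\in\R^{[n]\times\Sigma}$ by $\mu(S)[i,c]=1$ if $S[i]=c$, and $\mu(S)[i,c]=0$ otherwise. Then $\|\mu(S)-\mu(S')\|^2=2\HAM(S,S')$. The group $G$ acts orthogonally on this space by permuting the rows, and $\mu(gS)=g\mu(S)$. The next fact follows by expanding the squares.

\begin{fact}\label{fct:moments}
Let $Q$ and $Q'$ be independent matrices with $\kappa$ rows, at most $d$ columns, and independent entries uniform in $\{\pm\kappa^{-1/2}\}$. For fixed vectors $x,y$ of matching dimensions,
\begin{align*}
\Exp\ip{Qx}{Qy}&=\ip xy, & \Exp\ip{Qx}{Qy}^2&\le\ip xy^2+\tfrac2\kappa\|x\|^2\|y\|^2,\\
\Exp\|Q^{\mathsf T}Qx\|^2&\le(1+\tfrac d\kappa)\|x\|^2, & \Exp\ip{Qx}{Q'y}^2&=\tfrac1\kappa\|x\|^2\|y\|^2.
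\end{align*}
\end{fact}

\subparagraph*{Primitive groups.}
Only Theorem~\ref{thm:primitive} needs the following result, which sharpens a theorem of Cameron and relies on the classification of finite simple groups.

\begin{theorem}[Mar\'oti~{\cite[Theorem 1.1]{Mar02}}]\label{thm:maroti}
Every primitive group $G\le\Sym(n)$ satisfies one of the following:
\begin{enumerate}
\item $\Alt(m)^\nu\le G\le\Sym(m)\wr\Sym(\nu)$, in the product action on $\nu$-tuples of $\ell$-element subsets of $[m]$, so that $n=\binom m\ell^\nu$;
\item $G$ is one of the Mathieu groups $M_{11},M_{12},M_{23},M_{24}$;
\item $|G|\le n^{1+\log n}$.
\end{enumerate}
\end{theorem}

\section{Sketches for Arbitrary Groups}\label{sec:sketches}
Both sketches use the following \emph{anchoring function}, constructed in Section~\ref{sec:anchor}.

\begin{theorem}\label{thm:anchor}
There is a randomized function $a:\Sigma^n\to G$ such that, whenever $\dist(S_1,S_2)\le k$, we have $\HAM(a(S_1)S_1,a(S_2)S_2)\le120kL$ with probability at least $0.9$.
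\end{theorem}

We call $a(S)S$ the \emph{anchor} of $S$, and we set $r=121kL$. An element $t\in G$ is a \emph{near-symmetry} of a string $X$ if $\HAM(X,tX)\le r$. The inverse of a near-symmetry is again a near-symmetry.

\begin{observation}\label{obs:residual}
Let $X$ and $Y$ be the anchors of $S_1$ and $S_2$. For $g\in G$, let $t_g=a(S_2)\,g^{-1}a(S_1)^{-1}$. Then $\HAM(S_1,gS_2)=\HAM(t_gX,Y)$. If this distance is at most $k$ and $\HAM(X,Y)\le120kL$, then $t_g$ is a near-symmetry of $X$.
\end{observation}
\begin{proof}
The permutation $a(S_2)g^{-1}$ maps the pair $(S_1,gS_2)$ to $(t_gX,Y)$. The second claim is the triangle inequality.
\end{proof}

\begin{lemma}[cf.~\cite{BS84}]\label{lem:cube}
Every string $X$ has a set $B(X)$ of at most $2L-2$ near-symmetries such that each near-symmetry of $X$ is a product of at most $2L-2$ elements of $B(X)$.
\end{lemma}
\begin{proof}
Start with $C=\{1\}$. While some near-symmetry $t$ lies outside $C^{-1}C$, add $t$ and $t^{-1}$ to $B(X)$ and replace $C$ with $C\cup Ct$. The sets $C$ and $Ct$ are disjoint, so $|C|$ doubles and there are at most $L-1$ steps. At the end, each element of $C$ or $C^{-1}$ is a product of at most $L-1$ elements of $B(X)$, and all near-symmetries lie in $C^{-1}C$.
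\end{proof}

We first construct sketches that have an additive error and are allowed to give up with constant probability. Both relaxations are removed in Section~\ref{sec:main}.

\begin{definition}\label{def:relaxed}
In a \emph{relaxed $(G,k)$-sketch with error $\eta$}, the decoder outputs a number or $\infty$ for each $g\in G$, and the following holds for all $S_1,S_2$:
\begin{enumerate}
\item with high probability, every finite output is within $\eta$ of $\HAM(S_1,gS_2)$;
\item with probability at least $3/4$, the output is finite for all $g$ with $\HAM(S_1,gS_2)\le k$.
\end{enumerate}
\end{definition}

\subsection{An Exact Sketch}
\begin{construction}\label{con:exact}
The encoding of a string $S$ with anchor $X$ consists of:
\begin{enumerate}
\item the element $a(S)$ and the set $B(X)$;
\item the encoding of $X$ from Fact~\ref{fct:ham} with threshold $r$;
\item the set $\MI(X,bX)$ for each $b\in B(X)$.
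\end{enumerate}
\end{construction}

\begin{proposition}\label{prp:exact}
With a suitable decoder, Construction~\ref{con:exact} is a relaxed $(G,k)$-sketch with error $0$. Its size is $\Ot(kL^2)$.
\end{proposition}
\begin{proof}
The three components take $O(L^2)$, $\Ot(r)$, and $\Ot(Lr)$ bits.

Let $X$ and $Y$ be the anchors of $S_1$ and $S_2$. The decoder tries to recover $\MI(Y,X)$, and it outputs $\infty$ for all $g$ if this fails. Otherwise, for each $g$, it computes $t_g$ and looks for a factorization $t_g=b_1\cdots b_\ell$ with $b_i\in B(X)$. If there is none, it outputs $\infty$. Given a factorization, let $h_i=b_1\cdots b_i$ and $h_0=1$, and consider the strings
\[Y,\quad X=h_0X,\quad h_1X,\quad\ldots,\quad h_\ell X=t_gX.\]
The pair $(h_{i-1}X,h_iX)$ is the image of $(X,b_iX)$ under $h_{i-1}$. By Fact~\ref{fct:compose}, the decoder knows the mismatch information of any two consecutive strings, and hence $\MI(Y,t_gX)$. It outputs the size of this set, which is $\HAM(S_1,gS_2)$ by Observation~\ref{obs:residual}.

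The second condition of Definition~\ref{def:relaxed} is vacuous unless $\dist(S_1,S_2)\le k$. In that case, $\HAM(X,Y)\le120kL$ with probability at least $0.9$. Then $\MI(Y,X)$ is recovered with high probability, and Observation~\ref{obs:residual} and Lemma~\ref{lem:cube} provide a factorization for every $g$ with $\HAM(S_1,gS_2)\le k$.
\end{proof}

\subsection{An Approximate Sketch}
In place of mismatch information, we store the following \emph{correlation sketches}, constructed in Section~\ref{sec:corr}. We may assume $k\le2n$, so that $r=n^{O(1)}$.

\begin{lemma}\label{lem:corr}
For $0<\delta<1$, there are jointly randomized functions $\src$ and $\tgt$, with outputs of $\Ot(\min(\delta^{-1}\sqrt r,\delta^{-2}\sqrt d))$ bits, that have the following property. Let $h\in G$, and let
\[u=\mu(W)-\mu(W')\quad\text{and}\quad v=\mu(S)-\mu(S'),\]
where $\HAM(W,W')\le2r$ and $\HAM(S,S')\le2r$. From $h$, $\src(W,W')$, $\tgt(S)$, and $\tgt(S')$, one can compute a value that is within $\delta r$ of $\ip{hu}v$ with probability at least $3/4$.
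\end{lemma}

\begin{construction}\label{con:approx}
Let $\delta=\eps/(242L^3)$. The encoding of a string $S$ with anchor $X$ consists of:
\begin{enumerate}
\item the element $a(S)$ and the set $B(X)$;
\item the encoding of $X$ from Fact~\ref{fct:ams};
\item for each of $\Theta(L+\log n)$ independent instances of Lemma~\ref{lem:corr}, the value $\tgt(X)$ and the values $\src(bX,X)$ and $\tgt(bX)$ for all $b\in B(X)$.
\end{enumerate}
\end{construction}

\begin{proposition}\label{prp:approx}
With a suitable decoder, Construction~\ref{con:approx} is a relaxed $(G,k)$-sketch with error $\eps k$. Its size is $\Ot(L^8\min(\eps^{-1}\sqrt k,\eps^{-2}\sqrt d))$.
\end{proposition}
\begin{proof}
There are $\Ot(L^2)$ correlation sketches. They dominate the size because $\min(\delta^{-2},r)\le\delta^{-1}\sqrt r$. Substituting the values of $\delta$ and $r$ gives the stated bound.

Let $X$ and $Y$ be the anchors of $S_1$ and $S_2$, let $e=\mu(X)-\mu(Y)$, and let $u_b=\mu(bX)-\mu(X)$ for $b\in B(X)$. If Fact~\ref{fct:ams} returns $\infty$ on $X$ and $Y$, the decoder outputs $\infty$ for all $g$. Otherwise, with high probability, $\HAM(X,Y)\le2r$ and the decoder knows $\|e\|^2$ up to $4\delta r$. Taking medians over the instances of Lemma~\ref{lem:corr}, it estimates $\ip{hu_b}e$ and $\ip{hu_b}{u_{b'}}$ for all $h\in G$ and $b,b'\in B(X)$. There are $O(L^22^L)$ such quantities, so all errors are at most $\delta r$ with high probability.

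For each $g$, the decoder looks for a factorization $t_g=b_1\cdots b_\ell$ over $B(X)$ with $\ell\le2L-2$, and it outputs $\infty$ if there is none. With $h_i=b_1\cdots b_i$, we have $\mu(t_gX)-\mu(Y)=e+\sum_{i=1}^\ell h_{i-1}u_{b_i}$. Therefore,
\[2\HAM(S_1,gS_2)=\|e\|^2+2\sum_{i=1}^\ell\ip{h_{i-1}u_{b_i}}e+\sum_{i,j=1}^\ell\ip{h_{j-1}^{-1}h_{i-1}u_{b_i}}{u_{b_j}}.\]
The decoder evaluates the right-hand side on its estimates and outputs half of the result. The error is at most $\frac12(4+2\ell+\ell^2)\delta r\le2L^2\delta r=\eps k$. The second condition of Definition~\ref{def:relaxed} holds for the same reason as in Proposition~\ref{prp:exact}.
\end{proof}

\section{Construction of Anchors and Correlation Sketches}\label{sec:tools}
\subsection{The Anchoring Function}\label{sec:anchor}
\begin{proof}[Proof of Theorem~\ref{thm:anchor}]
Let $A\subseteq[n]$ contain each position independently with probability $p=\frac1{40k}$, and choose a uniformly random order on $\Sigma^A\times[|G|]$. For a string $S$ and $w\in\Sigma^A$, let $N_S(w)$ be the number of elements $g\in G$ with $(gS)|_A=w$. The set
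\[E(S)=\{(w,j):w\in\Sigma^A,\ 1\le j\le N_S(w)\}\]
has exactly $|G|$ elements. If $(w,j)$ is the smallest of them, we let $a(S)$ be any $g$ with $(gS)|_A=w$.

Suppose that $\HAM(S_1,g_0S_2)\le k$. Let $\Delta$ count the elements $g$ for which $gS_1$ and $gg_0S_2$ differ on $A$. Then $\Exp\Delta\le pk|G|$ and
\[|E(S_1)\mathbin\triangle E(S_2)|=\sum_w|N_{S_1}(w)-N_{S_2}(w)|\le2\Delta.\]
The two sets have different minima only if the minimum of their union lies in their symmetric difference. This has probability at most $2\Exp\Delta/|G|\le\frac1{20}$. If the minima coincide, then the two anchors agree on $A$.

Two fixed strings at distance greater than $120kL$ agree on $A$ with probability at most $e^{-3L}$. Hence the probability that this happens for some pair $(g_1S_1,g_2S_2)$ is at most $4^{L-1}e^{-3L}<\frac1{20}$. Outside these two events, the anchors are at distance at most $120kL$.
\end{proof}

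\subsection{Correlation Sketches}\label{sec:corr}
\begin{proof}[Proof of Lemma~\ref{lem:corr}]
We give two constructions and use the one with the smaller bound.

\subparagraph*{Sampling positions.}
Let $A_1,A_2\subseteq[n]$ be independent samples with rate $p=\min(1,10/(\delta\sqrt r))$, and let $\theta=\lceil40pr\rceil=O(\delta^{-1}\sqrt r)$. The value $\src(W,W')$ lists the triples of $\MI(W,W')$ at positions in $A_1$, or reports failure if there are more than $\theta$. The value $\tgt(S)$ is the encoding of $S|_{A_2}$ from Fact~\ref{fct:ham} with threshold $\theta$. By Markov's inequality, each of the two thresholds is exceeded with probability at most $\frac1{20}$.

If nothing fails, we know the rows $u[i]$ for $i\in A_1$ and the rows $v[i]$ for $i\in A_2$. We return
\[p^{-2}\sum_{i\in A_2\cap h(A_1)}\ip{u[h^{-1}(i)]}{v[i]}.\]
The events $i\in A_2\cap h(A_1)$ are independent and have probability $p^2$, so the expectation is $\ip{hu}v$. At most $2r$ positions contribute a non-zero inner product, each of absolute value at most $2$. The variance is thus zero if $p=1$, and at most $8r/p^2=0.08\,\delta^2r^2$ otherwise. By Chebyshev's inequality, the overall failure probability is below $1/4$.

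\subparagraph*{Sampling subspaces.}
The space $\R^{[n]\times\Sigma}$ consists of $|\Sigma|$ copies of $\R^n$. It is therefore an orthogonal sum of $N\le n|\Sigma|$ invariant subspaces $V_j$ of dimension at most $d$. Fix an orthonormal basis of each, and write $x_j$ for the component of a vector $x$ in $V_j$. Let $\kappa=\lceil\sqrt d\rceil$. For every $j$, the public randomness provides a uniform $\xi_j\in[0,1]$ and two $\kappa\times\dim V_j$ matrices $P_j,Q_j$ as in Fact~\ref{fct:moments}, all independent.

We first describe a basic estimator. For each power of two $p\in[1/N,1]$, define the linear map
\[z_p(x)=\sum_{j:\ \xi_j\le p}Q_jx_j.\]
The value $\tgt(S)$ stores all vectors $z_p(\mu(S))$. By linearity, $\tgt(S)$ and $\tgt(S')$ determine $z_p(v)$.

The case $u=0$ is trivial. Otherwise, let $p_j$ be the smallest power of two that is at least $\max(\|u_j\|^2/\|u\|^2,1/N)$. The value $\src(W,W')$ stores a record $(j,p_j,P_ju_j)$ for each $j$ with $\xi_j\le p_j$. The expected number of records is $\sum_jp_j\le4$. From a record and $h$, we compute $\tilde u_j=hP_j^{\mathsf T}P_ju_j\in V_j$. The estimator is
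\[\sum_{j:\ \xi_j\le p_j}\frac{\ip{Q_j\tilde u_j}{z_{p_j}(v)}}{p_j}=\sum_{j,j'}T_{jj'},\qquad\text{where}\quad T_{jj'}=\frac{\mathbf 1[\xi_j\le p_j,\ \xi_{j'}\le p_j]}{p_j}\ip{Q_j\tilde u_j}{Q_{j'}v_{j'}}.\]
Fact~\ref{fct:moments} gives $\frac1\kappa\Exp\|\tilde u_j\|^2\le2\|u_j\|^2$. Since $\ip{\tilde u_j}{v_j}=\ip{P_ju_j}{P_jh^{-1}v_j}$, it also gives $\Exp\ip{\tilde u_j}{v_j}^2\le3\|u_j\|^2\|v_j\|^2$. Consequently, $\Exp T_{jj}=\ip{hu_j}{v_j}$ and
\[\Exp T_{jj}^2\le\frac{7\|u_j\|^2\|v_j\|^2}{p_j}\le7\|u\|^2\|v_j\|^2,\qquad \Exp T_{jj'}^2\le2\|u_j\|^2\|v_{j'}\|^2\quad(j\ne j').\]
The terms $T_{jj}$ are independent. Replacing one matrix $Q_j$ with $-Q_j$ preserves the distribution and negates exactly the terms with one index equal to $j$. Hence the sums $T_{jj'}+T_{j'j}$ for $j<j'$ have mean zero and are uncorrelated with each other and with the diagonal terms. The estimator therefore has mean $\ip{hu}v$ and variance at most $(7+4)\|u\|^2\|v\|^2\le176r^2$.

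We average $\lceil8000\delta^{-2}\rceil$ independent basic estimators. The error exceeds $\delta r/2$ with probability below $0.1$. The function $\src$ reports failure if it has more than $40$ records per estimator on average, which has probability at most $0.1$. Thus $\Ot(\delta^{-2}\sqrt d)$ numbers are stored.

This construction is used only when $\delta^{-1}\le\sqrt r=n^{O(1)}$. The estimate is then a bilinear form in polynomially many stored reals, and both the reals and the coefficients are polynomially bounded. Rounding to $O(\log n)$ bits changes it by at most $\delta r/2$.
\end{proof}

\section{Hard Instances for a Small Group}\label{sec:small}
Let $q=2^m$ with $m\ge2$, and let $I=\mathbb F_q$. We work with vectors in $\{\pm1\}^I$, multiplied coordinatewise. Define the set of \emph{masks}
\[\C=\big\{\big((-1)^{\mathrm{Tr}(\psi(i))}\big)_{i\in I}:\ \psi\in\mathbb F_q[z],\ \deg\psi\le m\big\},\]
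where $\mathrm{Tr}:\mathbb F_q\to\mathbb F_2$ is the trace. Any $m+1$ coordinates of a uniformly random mask are independent and uniform. The set $\C$ is a group, and it is closed under the shifts $\tau_\sigma$ given by $(\tau_\sigma x)_i=x_{i+\sigma}$ for $\sigma\in I$. Hence the maps $x\mapsto\tau_\sigma(cx)$ with $\sigma\in I$ and $c\in\C$ form a group $G_q$ of order at most $q^{m+2}$.

A pair $(x,x')$ is \emph{$\rho$-correlated} if it is generated as follows. A set $U\subseteq I$ contains each coordinate independently with probability $\rho$. The vectors $x$ and $x'$ are uniform, agree on $U$, and are independent elsewhere. The goal of this section is the following bound.

\begin{proposition}\label{prp:tv}
Let $f,f':\{\pm1\}^I\to[2^s]$. For $g\in G_q$, let $\D_{g,\rho}$ be the distribution of $(f(x),f'(gx'))$ for a $\rho$-correlated pair $(x,x')$. If $\rho\le\frac18$ and $g$ is uniform, then
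\[\Exp_g\|\D_{g,\rho}-\D_{g,0}\|_1\le12\rho s/\sqrt q.\]
\end{proposition}

\subsection{The Information Matrix of an Encoding}
Let $x$ be uniform, let $f:\{\pm1\}^I\to[2^s]$, and let $U\subseteq I$. For $i\notin U$, consider the random variable $\alpha_i^U=\Exp[x_i\mid f(x),x_U]$. For $w\in\{\pm1\}^U$, define the positive semidefinite matrix
\[J_f^U(w)=\big(\Exp[\alpha_i^U\alpha_j^U\mid x_U=w]\big)_{i,j\notin U}.\]
Its Fourier coefficients are the matrices $\hat J_f^U(Z)=\Exp_w[J_f^U(w)\prod_{i\in Z}w_i]$ for $Z\subseteq U$. We write $J[R]$ for the principal submatrix of $J$ indexed by $R$, and $\preceq$ for the semidefinite order.

\begin{lemma}\label{lem:J}
The matrices $J_f^U(w)$ have the following properties.
\begin{enumerate}
\item The trace of $J_f^U(w)$, and hence its Frobenius norm, is at most $2s$.
\item If $U\subseteq U'$ and $R\cap U'=\emptyset$, then $J_f^U(w)[R]\preceq\Exp\big[J_f^{U'}(x_{U'})[R]\bigm|x_U=w\big]$.
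\end{enumerate}
\end{lemma}
\begin{proof}
Condition on $x_U=w$. By Pinsker's inequality, $\Exp(\alpha_i^U)^2$ is at most twice the mutual information between $x_i$ and $f(x)$. The coordinates $x_i$ are independent, so these mutual informations sum to at most the entropy of $f(x)$, which is at most $s$.

For the second part, let $\gamma\in\R^R$. The variable $\sum_i\gamma_i\alpha_i^U$ is the conditional expectation of $\sum_i\gamma_i\alpha_i^{U'}$ given $f(x)$ and $x_U$. By Jensen's inequality, its second moment is no larger.
\end{proof}

The next lemma does not involve the group. The factor $(4\rho)^{|Z|}$ in it will let us ignore the long parity constraints satisfied by the masks.

\begin{lemma}\label{lem:derivative}
Let $\D_\rho$ be the distribution of $(f_1(x),f_2(x'))$ for a $\rho$-correlated pair. Let $U_1,U_2$ be independent uniformly random subsets of $I$, and let $R=I\setminus(U_1\cup U_2)$. For $\rho\le\frac14$,
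\begin{equation}\label{eq:derivative}
\Big\|\frac{\mathrm d}{\mathrm d\rho}\D_\rho\Big\|_1^2\le16\,\Exp_{U_1,U_2}\sum_{Z\subseteq U_1\cap U_2}(4\rho)^{|Z|}\sum_{i,j\in R}\hat J_{f_1}^{U_1}(Z)_{ij}\,\hat J_{f_2}^{U_2}(Z)_{ij}.
\end{equation}
\end{lemma}
\begin{proof}
Let $U$ keep each element of $U_1\cap U_2$ independently with probability $4\rho$. Then $U$ is a sample of $I$ with rate $\rho$. Thus $\D_\rho=\Exp\D^U$, where $\D^U$ is the distribution of $(f_1(x),f_2(x'))$ when $x$ and $x'$ agree on $U$ and are independent elsewhere. Differentiating with respect to the rate of each coordinate gives
\[\frac{\mathrm d}{\mathrm d\rho}\D_\rho=\sum_{i\in I}\Exp\big[\D^{U\cup\{i\}}-\D^{U\setminus\{i\}}\big]=4\,\Exp\sum_{i\in R}\big(\D^{U\cup\{i\}}-\D^U\big).\]
The second equality holds because the event $i\in R$ has probability $\frac14$, is independent of $U\setminus\{i\}$, and implies $i\notin U$.

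Fix $U$. For $\iota\in\{1,2\}$, let $p_\iota(y\mid w)=\Pr[f_\iota(x)=y\mid x_U=w]$ and $\alpha_{\iota,i}(y,w)=\Exp[x_i\mid f_\iota(x)=y,\ x_U=w]$. By Bayes' rule, for $i\notin U$,
\[\Pr[f_\iota(x)=y\mid x_U=w,\ x_i]=p_\iota(y\mid w)\big(1+x_i\alpha_{\iota,i}(y,w)\big).\]
Multiplying these two identities and averaging over $x_i$ and $w$, we get
\[\big(\D^{U\cup\{i\}}-\D^U\big)(y_1,y_2)=\Exp_w\big[p_1(y_1\mid w)\,p_2(y_2\mid w)\,\alpha_{1,i}(y_1,w)\,\alpha_{2,i}(y_2,w)\big].\]
Now draw $y_1$ and $y_2$ independently from $p_1(\cdot\mid w)$ and $p_2(\cdot\mid w)$. The triangle and Cauchy--Schwarz inequalities yield
\[\Big\|\frac{\mathrm d}{\mathrm d\rho}\D_\rho\Big\|_1^2\le16\,\Exp\Big(\sum_{i\in R}\alpha_{1,i}(y_1,w)\,\alpha_{2,i}(y_2,w)\Big)^2=16\,\Exp\big\langle J_{f_1}^U(w)[R],\ J_{f_2}^U(w)[R]\big\rangle,\]
where the inner product of matrices is taken entrywise.

On positive semidefinite matrices, this inner product is monotone in each argument. By Lemma~\ref{lem:J}, we may replace $J_{f_\iota}^U(w)[R]$ with
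\[\Exp\big[J_{f_\iota}^{U_\iota}(x_{U_\iota})[R]\bigm|x_U=w\big]=\sum_{Z\subseteq U}\hat J_{f_\iota}^{U_\iota}(Z)[R]\prod_{i\in Z}w_i.\]
By Parseval's identity, the average over $w$ of the resulting inner product is the sum of $\langle\hat J_{f_1}^{U_1}(Z)[R],\hat J_{f_2}^{U_2}(Z)[R]\rangle$ over $Z\subseteq U$. Finally, given $U_1$ and $U_2$, a set $Z\subseteq U_1\cap U_2$ is contained in $U$ with probability $(4\rho)^{|Z|}$.
\end{proof}

\subsection{Averaging over the Group}
\begin{proof}[Proof of Proposition~\ref{prp:tv}]
Write $gx=\tau_\sigma(cx)$, where $\sigma\in I$ and $c\in\C$ are independent and uniform, and let $f^\sigma=f'\circ\tau_\sigma$. We apply Lemma~\ref{lem:derivative} to $f_1=f$ and $f_2(x)=f^\sigma(cx)$. By definition, $J_{f_2}^{U_2}(w)_{ij}=c_ic_jJ_{f^\sigma}^{U_2}(c_{U_2}w)_{ij}$, and so
\[\hat J_{f_2}^{U_2}(Z)_{ij}=\Big(c_ic_j\prod_{l\in Z}c_l\Big)\hat J_{f^\sigma}^{U_2}(Z)_{ij}.\]
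We average the right-hand side of~\eqref{eq:derivative}, without the factor $16$, over $g$. Note that $i,j\notin Z$ in every term. There are three kinds of terms.

\begin{itemize}
\item \emph{Terms with $|Z|\ge m$.} Here $(4\rho)^{|Z|}\le2^{-m}=1/q$. By the Cauchy--Schwarz inequality, Parseval's identity, and Lemma~\ref{lem:J}, these terms contribute at most $(2s)^2/q$.

\item \emph{Terms with $|Z|<m$ in which $Z\ne\emptyset$ or $i\ne j$.} The sign $c_ic_j\prod_{l\in Z}c_l$ is a product of between $1$ and $m+1$ distinct coordinates of $c$. It has mean zero, so these terms vanish.

\item \emph{Terms with $Z=\emptyset$ and $i=j$.} Let $\Phi_f(i)$ be the expectation of $\hat J_f^{U_1}(\emptyset)_{ii}$ over $U_1$, where the entry counts as zero if $i\in U_1$. These numbers are non-negative, and their sum is at most $2s$ by Lemma~\ref{lem:J}. Since $U_1$ and $U_2$ are independent, the terms contribute
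\[\Exp_\sigma\sum_i\Phi_f(i)\Phi_{f^\sigma}(i)=\Exp_\sigma\sum_i\Phi_f(i)\Phi_{f'}(i+\sigma)\le(2s)^2/q.\]
\end{itemize}

Altogether, $\Exp_g\|\frac{\mathrm d}{\mathrm d\rho}\D_{g,\rho}\|_1\le(128s^2/q)^{1/2}\le12s/\sqrt q$ for all $\rho\le\frac18$. It remains to integrate over $\rho$.
\end{proof}

\section{Hard Instances for Large Groups}\label{sec:large}
Fix $\lambda\ge3$. The \emph{base graph} has nodes $\mathsf r_{ij}$ and $\mathsf c_{ij}$ for $i,j\in\mathbb Z_\lambda$. The edges $\mathsf r_{ij}\mathsf r_{i,j+1}$ form the $i$th \emph{row cycle}, the edges $\mathsf c_{ij}\mathsf c_{i+1,j}$ form the $j$th \emph{column cycle}, and the edges $\mathsf r_{ij}\mathsf c_{ij}$ are called \emph{links}. Every node $y$ has a set $E(y)$ of three incident edges. We apply the construction of~\cite{CFI92} to the base graph and attach a price to each link.

\begin{construction}\label{con:cfi}
For a matrix $M\in\{0,1\}^{\lambda\times\lambda}$ and a node $z$, the bipartite graph $\Gamma(M,z)$ has the following \emph{classes} of vertices.
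\begin{enumerate}
\item Each base edge $e$ gives a class of two right vertices $e^0,e^1$.
\item Each node $y$ gives a class of four left vertices. They correspond to the vectors $\beta\in\{0,1\}^{E(y)}$ of even weight if $y\ne z$, and of odd weight if $y=z$. The vertex of $\beta$ is adjacent to $e^{\beta_e}$ for each $e\in E(y)$.
\item Each link $e=\mathsf r_{ij}\mathsf c_{ij}$ gives two classes of one left vertex each. The first vertex is adjacent to $e^0$. The second is adjacent to $e^0$ if $M_{ij}=1$, and is isolated otherwise.
\end{enumerate}
\end{construction}

All these graphs share one set of $16\lambda^2$ vertices, divided into $7\lambda^2$ classes, and their degrees are at most $6$. The \emph{cost} of a permutation $\pi$ for graphs $\Gamma_1,\Gamma_2$ is the number of vertex pairs that are edges in exactly one of $\Gamma_1$ and $\pi\Gamma_2$.

\begin{lemma}\label{lem:cfi}
Let $\Gamma_1=\Gamma(M,\mathsf r_{i0})$ and $\Gamma_2=\Gamma(M,\mathsf c_{0j})$. Among the permutations that map each class to itself, the minimum cost is $2$ if $M_{ij}=0$ and $4$ if $M_{ij}=1$.
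\end{lemma}
\begin{proof}
For such a permutation, let $F$ be the set of base edges $e$ for which $e^0$ and $e^1$ are swapped. Call a node $y$ \emph{satisfied} if $|F\cap E(y)|$ is odd for $y\in\{\mathsf r_{i0},\mathsf c_{0j}\}$ and even for any other $y$. At a satisfied node, the same four neighborhoods occur in both graphs, so its vertices can be matched at no cost. At an unsatisfied node, the corresponding vectors have different parities. Each of its four vertices then contributes at least $2$, and the cost is at least $8$. In addition, each link $\mathsf r_{i'j'}\mathsf c_{i'j'}$ in $F$ contributes $2+2M_{i'j'}$ through its two singleton classes.

Suppose that all nodes are satisfied. Summing the parities along each cycle shows that the $i$th row cycle and the $j$th column cycle are each incident with an odd number of links in $F$. Hence $F$ contains either the link $\mathsf r_{ij}\mathsf c_{ij}$ or at least two links. In both cases, the cost is at least $2+2M_{ij}$. This cost is attained when $F$ is a path that goes from $\mathsf r_{i0}$ along its row cycle to $\mathsf r_{ij}$, crosses the link, and continues along the column cycle to $\mathsf c_{0j}$.
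\end{proof}

\begin{lemma}\label{lem:count}
Suppose that there are strings $S_{M,i}$ and $S'_{M,j}$, for $M\in\{0,1\}^{\lambda\times\lambda}$ and $i,j\in\mathbb Z_\lambda$, such that $\dist(S_{M,i},S'_{M,j})=2+2M_{ij}$. Then every sketch that distinguishes these two distances with probability $2/3$ has size $\Omega(\lambda)$.
\end{lemma}
\begin{proof}
Let the size be $s$, and choose $M$ uniformly. Fix the public randomness so that the error probability, averaged over $M$, $i$, and $j$, is at most $1/3$. The encodings of the $2\lambda$ strings have total entropy at most $2\lambda(s+1)$, and they yield a guess for every entry of $M$. By Fano's inequality and the concavity of the binary entropy $H$, their mutual information with $M$ is at least $(1-H(1/3))\lambda^2$.
\end{proof}

\section{Proofs of Main Theorems}\label{sec:main}
The second condition of Definition~\ref{def:relaxed} can be made to hold with high probability. We run $O(\log n)$ independent copies of the sketch and, for each $g$, report a finite output whenever some copy provides one. We call the result the \emph{amplified} sketch.

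\begin{proof}[Proof of Theorem~\ref{thm:exact}]
Amplify the sketch of Proposition~\ref{prp:exact}. With high probability, all finite outputs are exact, and $\infty$ is reported only for distances greater than $k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:approx}]
We may assume $k\le n$. For each $k'=1,2,4,\ldots$ below $2k$, store an amplified relaxed $(G,k')$-sketch with error $\eps k'/2$ from Proposition~\ref{prp:approx}. For each $g$, the decoder uses the smallest $k'$ that gives a finite output, and it rounds this output to the nearest integer if $k'=1$. If there is no such $k'$, it reports $\infty$.

Let $\Delta=\HAM(S_1,gS_2)$. If $k'=1$ is used, which is always the case for $\Delta=0$, then the answer is exact. If $1\le\Delta\le k$, then $k'<2\Delta$, so the error is at most $\eps\Delta$. If $\Delta>k$, then the answer is at least $\Delta-\eps k>(1-\eps)k$.
\end{proof}

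\begin{proof}[Proof of Theorem~\ref{thm:sqrt}]
Let $q$ be the power of two with $k/4<q\le k/2$. Represent $x\in\{\pm1\}^I$ by the binary string $S_x$ with positions $I\times\{\pm1\}$ and letters $S_x[i,b]=bx_i$. For $gx=\tau_\sigma(cx)$, we have $S_{gx}[i,b]=S_x[i+\sigma,bc_{i+\sigma}]$. Thus $G=G_q$ acts by permuting these $2q$ positions. We add $n-2q$ fixed positions holding a fixed letter. Then $\HAM(S_x,S_y)=2\HAM(x,y)\le k$ for all $x$ and $y$.

Consider the input $(S_x,S_{gx'})$, where $g$ is uniform and $(x,x')$ is $\rho$-correlated. We apply Hoeffding's inequality in two cases.
\begin{itemize}
\item For $\rho=4\eps$, the orbit distance is at most $2\HAM(x,x')\le(1-3.5\eps)q$, except with probability $e^{-\eps^2q/8}$.
\item For $\rho=0$, the orbit distance is at least $(1-0.5\eps)q$, except with probability $|G|e^{-\eps^2q/8}$.
\end{itemize}
Since $\log|G|=O(\log^2k)$, both probabilities are below $0.01$ if the constant $c$ is large enough.

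A $(1\pm\eps)$-approximation is below $(1-2\eps)q$ in the first case and above this value in the second. Hence a sketch of size $s$ gives a test whose acceptance probabilities on the two distributions differ by at least $0.3$. Fix the public randomness so that this remains true. The encoder is now a function with at most $2^{s+1}$ values, and Proposition~\ref{prp:tv} gives $0.3\le48\eps(s+1)/\sqrt q$. Therefore $s=\Omega(\eps^{-1}\sqrt k)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:graphs}]
Let $\lambda$ be the largest integer with $86\lambda^2+20\le v$. We extend each graph of Construction~\ref{con:cfi} by a clique on the remaining vertices, of which there are at least $70\lambda^2+20$. Number the classes from $1$ to $7\lambda^2$, and join every vertex of class $\iota$ to the first $10\iota$ clique vertices. Degrees in class $\iota$ now lie between $10\iota$ and $10\iota+6$, and degrees in the clique are at least $70\lambda^2+19$.

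A permutation of cost at most $3$ can only match vertices whose degrees differ by at most $3$, so it maps each class to itself. Conversely, a permutation that preserves the classes and fixes the clique pointwise pays nothing for the new edges. By Lemma~\ref{lem:cfi}, the extensions of $\Gamma(M,\mathsf r_{i0})$ and $\Gamma(M,\mathsf c_{0j})$ are at edit distance $2+2M_{ij}$. Lemma~\ref{lem:count} gives the bound $\Omega(\lambda)=\Omega(\sqrt v)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:primitive}]
If $c$ is large enough, then $G$ falls under the first case of Theorem~\ref{thm:maroti}. Passing to complements, we may assume $\ell\le m/2$. We have $\ell\nu\ge2$ because $G$ is neither $\Sym(n)$ nor $\Alt(n)$. As $n\ge m^\nu$,
\[L\le\nu m\log m+\nu\log\nu+2\le m\log n+\log^2n+2.\]
Hence $m=\Omega(L/\log n)$, and $m$ exceeds any prescribed constant when $c$ is large. It suffices to prove the bound $\Omega(\sqrt m)$.

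View $G$ as permuting the \emph{points} $[m]\times[\nu]$, which form $\nu$ layers. A position is a set of points with exactly $\ell$ points in each layer. Let $\lambda$ be the largest integer with $16\lambda^2+2\le m/2$. Place the left vertices of Construction~\ref{con:cfi} in the first layer. Place the right vertices in the first layer if $\ell\ge2$, and in the second layer otherwise. In each layer, let two further points form a \emph{dummy} class, and make every remaining point a \emph{spare} singleton class. Each layer has at least $m/2\ge\ell$ spare points. We can therefore fix a set $Q_0$ of spare points such that $Q_0\cup\{\alpha,\beta\}$ is a position for every left vertex $\alpha$ and right vertex $\beta$.

We encode a graph $\Gamma$ as a string. The letter at position $Q$ consists of the sizes $|Q\cap K|$ for all classes $K$, together with one bit. This bit is $1$ if and only if $Q=Q_0\cup\{\alpha,\beta\}$ for an edge $\alpha\beta$ of $\Gamma$. At most $2n$ letters occur. Let $S_1$ and $S_2$ encode $\Gamma(M,\mathsf r_{i0})$ and $\Gamma(M,\mathsf c_{0j})$.

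Suppose that $gK\ne K$ for some class $K$, and pick $\alpha\in K\setminus gK$. If a position $Q$ contains $\alpha$ and avoids $gK$, then $|Q\cap K|\ge1$ and $|g^{-1}Q\cap K|=0$, so $S_1[Q]\ne(gS_2)[Q]$. Since $|K|\le4$ and $\ell\nu\ge2$, the number of such positions is at least
\[\binom{m-5}{\ell-1}\binom{m-4}{\ell}^{\nu-1}\ge m-5\ge4.\]

If instead $g$ preserves every class, then it fixes $Q_0$, and $\HAM(S_1,gS_2)$ is the cost of the permutation that $g$ induces on the graph. Every class-preserving permutation of the graph arises in this way, because swapping dummy points where needed extends it to an element of $\Alt(m)^\nu\le G$. By Lemma~\ref{lem:cfi}, $\dist(S_1,S_2)=2+2M_{ij}$. Lemma~\ref{lem:count} gives the bound $\Omega(\lambda)=\Omega(\sqrt m)$.
\end{proof}

\section{An Efficient Encoder for Rotations}\label{sec:efficient}
\begin{proposition}\label{prp:fast}
If $G$ is the group of rotations, then there is an exact $(G,k)$-sketch of size $\Ot(k)$ whose encoder runs in $\Ot(n)$ time.
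\end{proposition}
\begin{proof}
We implement Construction~\ref{con:exact} with two changes.

In the anchoring function, we replace each projection $(gS)|_A$ with its fingerprint $\sum_{i\in A}(gS)[i]\,\xi^i$, where $\xi$ is a random element of a prime field of sufficiently large polynomial size. With high probability, distinct projections of the rotations of $S_1$ and $S_2$ have distinct fingerprints. One cyclic convolution computes all $n$ fingerprints, and sorting them gives $E(S)$. The random order is replaced with an approximately min-wise hash function~\cite{Ind01} with error $0.01$. The guarantee of Theorem~\ref{thm:anchor} then holds with probability at least $0.88$, which is enough for Proposition~\ref{prp:exact}.

The exact decoder accepts factorizations of any length, so $B(X)$ only needs to generate a group containing all near-symmetries. Karloff's algorithm~\cite{Kar93}, applied to the pattern $X$ and the text $XX$, approximates all distances $\HAM(X,tX)$ within a factor of $2$ in $\Ot(n)$ time. This yields a set $T\subseteq\mathbb Z_n$ that contains every near-symmetry and only contains rotations $t$ with $\HAM(X,tX)\le4r$. We scan $T$ and add an element to $B(X)$ whenever it decreases the greatest common divisor of $n$ and the elements added so far. At most $\log n$ elements are added, and they generate the same group as $T$. Each set $\MI(X,bX)$ has size at most $4r=\Ot(k)$ and is computed in $O(n)$ time.

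The encoding of Fact~\ref{fct:ham} takes $\Ot(n)$ time, and amplification costs a factor of $O(\log n)$.
\end{proof}

\end{document}
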